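# On the exact growth of iterated minimal primes and of Whitney strata

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 13P10, 14Q20, 32S60.
*Key words and phrases.* Mayr–Meyer, minimal primes, Whitney stratification, doubly exponential bounds.

**Table of contents:**

- Section 1. Notation
- Section 2. Covering a family by complete intersections
- Section 3. Primes obtained by cutting and by intersecting
- Section 4. At most $D^{g(c)+\varepsilon}$ primes of height $c$
- Section 5. At most $D^{g(c)+\varepsilon}$ Whitney strata of codimension $c$
- Section 6. $D^{g(c)}$ primes which cannot be avoided

This paper finds the exact exponent for the number of primes that can be produced from given polynomials by repeatedly adding ideals and passing to minimal primes. The same exponent turns out to govern the size of Whitney stratifications.

Mayr and Meyer [MM] showed that ideal membership has doubly exponential complexity. Bayer, Huneke and Stillman asked whether the cause lies in the number of associated primes or in one particular prime. Swanson [S] took the Mayr–Meyer ideals apart by a long sequence of sums and colons, and arrived at a doubly exponential list of primes containing all the embedded ones. Such growth is usually blamed on nilpotents, as in Bayer and Mumford [BM]. However, a typical step in [S] needs none. The ideal $(ux-vy,\ uz^d-vw^d)$ has two minimal primes, and their sum is the new prime $(u,\ v,\ xw^d-yz^d)$. Up to notation, the last polynomial is the first generator of the ideal $K(n,d)$ of [S]. So one may ask exactly how much growth remains if nilpotents are discarded after every step.

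Let $k$ be an algebraically closed field, and let $f_1,\dots,f_s\in R=k[x_1,\dots,x_n]$ be non-constant, with degrees adding up to at most $D$. Let $\mathcal L$ be the smallest set of primes which contains

- the minimal primes over each $(f_i)$;
- with $P$ and $Q$, the minimal primes over $P+Q$;
- with $P$, the minimal primes of the locus where $R/P$ has multiplicity at least $m$, for each $m$. (For $m=2$ this is the singular locus.)

Let $g(c)$ be the largest product of positive integers whose sum is $c$. Thus $g(1)=1$, and for $c\ge2$ it is given by $g(3j)=3^j$, $g(3j+1)=4\cdot3^{j-1}$, $g(3j+2)=2\cdot3^j$.

**Main Theorem.** *Let $1\le c\le n$ and $\varepsilon>0$.*

1. *The degrees of the primes of height $c$ in $\mathcal L$ add up to at most $C(n,\varepsilon)D^{g(c)+\varepsilon}$.*
2. *If $k=\mathbb C$, then $\mathbb C^n$ has a Whitney stratification, compatible with all the $V(f_i)$, in which the degrees of the closures of the strata of codimension $c$ add up to at most $C(n,\varepsilon)D^{g(c)+\varepsilon}$.*
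3. *In neither statement can $g(c)$ be lowered, even if the primes or strata are only counted.*

These are Theorems 4.2, 5.2 and 6.2. Part 2 applies to a closed set given by any number of equations of degree at most $d$, with $D=(n+1)d$, because $n+1$ general combinations of the equations define the same set.

| $c$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| exponent from iterating Bézout's inequality (sums only) | 1 | 2 | 4 | 8 | 16 | 32 | 64 | 128 | 256 |
| true exponent $g(c)$ | 1 | 2 | 3 | 4 | 6 | 9 | 12 | 18 | 27 |

So the exponent $c$ of an ordinary Bézout count is correct up to height four and fails from height five on. The doubly exponential growth has base $3^{1/3}$.

Doubly exponential upper bounds for Whitney stratifications are due to Mostowski and Rannou [MR] and Rannou [R]. Helmer and Nanda [HN] compute the strata from associated primes of conormal ideals. Grigoriev and Milman [GM] record the question of a doubly exponential lower bound as a long-standing one. None of these papers identifies the exponent. The process of intersecting and decomposing was studied by Knutson [Kn] in the Frobenius split case.

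Part 3 is the easy half of the theorem. It adapts the repeated reuse of variables in Mayr and Meyer [MM], Heintz [H] and Yap [Y]. The substance is in the upper bounds. Their main tool is to record, besides the degree of a family of primes, how densely it can lie on a variety of one higher dimension. Lemma 3.1 shows that the density can increase only at the expense of the degree. I borrow the comparison of a variety with a complete intersection from Chardin and Philippon [CP] and Walsh [W1], and the use of non-concentration conditions from incidence geometry [GK, W2].

The results do not bound the embedded primes of a non-radical ideal. The paper ends with an example showing what changes there, and with some questions.

## 1. Notation

A *variety* is an irreducible closed subset of $\mathbb A^n$, and is identified with its prime ideal. Its degree is that of its projective closure. A *family* is a finite set of varieties, and its degree is the sum of the degrees of its members. A family is *pure* if its members all have the same codimension.

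For an ideal $\mathfrak q$, let $h_{\mathfrak q}(e)$ be the dimension of the image in $R/\mathfrak q$ of the polynomials of degree at most $e$. For a family $\mathcal W$, let $h_{\mathcal W}$ be this function for the ideal of the union of its members. Let $I_e(\mathcal W)$ be the space of polynomials of degree at most $e$ in that ideal. The degree of an unmixed ideal is the sum of the degrees of its minimal primes, weighted by their lengths.

For a variety $Z$, let $m_x(Z)$ be the multiplicity of $Z$ at the point $x$. It is $0$ off $Z$, and it is $1$ exactly at the smooth points of $Z$. Put $Z_{\ge m}=\{x\mid m_x(Z)\ge m\}$. For a variety $Y$, let $m_Y(Z)$ be the value of $m_x(Z)$ at a general point of $Y$.

A *stratification* is a finite partition of $\mathbb A^n$ into smooth irreducible locally closed sets, the strata, such that the closure of each stratum is a union of strata. It is *compatible* with a set if that set is a union of strata.

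We use the following known results.

**Facts:**

**1.1:** (Bézout's inequality [H], [F, 12.3].) If a polynomial of degree at most $\delta$ does not vanish on a variety $Z$, it cuts $Z$ in a family of degree at most $\delta\deg Z$. Hence if $Z$ has codimension $a$ and $X$ is defined by polynomials of degree at most $\delta$, the components of $Z\cap X$ of codimension $c$ have total degree at most $\delta^{c-a}\deg Z$. Also, the components of $V(P_1,\dots,P_j)$ of codimension $j$ have total degree at most $\prod\deg P_i$.

**1.2:** (Krull.) If $W$ is a component of $V(P_1,\dots,P_c)$ of codimension $c$, then for $j\le c$ every component of $V(P_1,\dots,P_j)$ containing $W$ has codimension $j$.

**1.3:** (Chardin [Ch].) If $\mathcal W$ is pure of codimension $j$, then
$$h_{\mathcal W}(e)\le\deg\mathcal W\,\binom{e+n-j}{n-j}.$$

**1.4:** (Compare [CP].) Let $\mathfrak q$ be unmixed of height $j$. Suppose that its minimal primes are minimal over an ideal generated by elements of $\mathfrak q$ of degree at most $\delta$. Then
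$$h_{\mathfrak q}(e)\ge\deg\mathfrak q\,\binom{e-j\delta+n-j}{n-j}\qquad\text{for }e\ge j\delta.$$

Here is a proof of the form stated. Taking general combinations, we may assume that there are exactly $j$ such elements $P_1,\dots,P_j$. Choose general coordinates, and put $F=k(x_{j+1},\dots,x_n)$. Let $B$ be the product of the localizations of $F[x_1,\dots,x_j]/(P_1,\dots,P_j)$ at the minimal primes of $\mathfrak q$. This is a finite Gorenstein $F$-algebra. Write
$$P_i(x)-P_i(y)=\sum_{l\le j} M_{il}(x,y)(x_l-y_l),$$
with $\deg M_{il}<\delta$. Then $\det M$ generates the annihilator of the diagonal ideal of $B\otimes_FB$, and so
$$\operatorname{Hom}_F(B,F)\to B,\qquad\varphi\mapsto(1\otimes\varphi)(\det M)$$
is an isomorphism [SS]. Thus monomials of degree at most $j\delta$ span $B$. They also span its quotient $F[x_1,\dots,x_j]/\mathfrak q$, which has dimension $\deg\mathfrak q$. Choose a basis of this quotient among them, and multiply it by the monomials in $x_{j+1},\dots,x_n$ of degree at most $e-j\delta$. The products are linearly independent in $R/\mathfrak q$.

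**1.5:** For a variety $Z\neq\mathbb A^n$, each set $Z_{\ge m}$ is defined by polynomials of degree at most $\deg Z$.

Indeed, let $\pi:\mathbb A^n\to\mathbb A^{\dim Z+1}$ be a linear projection whose center at infinity misses the closure of $Z$. The cycle $\pi_*Z$ is the divisor of a polynomial $F_\pi$ of degree $\deg Z$. By the projection formula, $F_\pi\circ\pi$ vanishes at $x$ to order at least $m_x(Z)$, with equality for general $\pi$. So the Hasse derivatives of order less than $m$ of all the $F_\pi\circ\pi$ define $Z_{\ge m}$.

**1.6:** ([F, 4.3 and 12.4].) Let $q$ vanish at $x$ but not on $Z$, and let $\sum n_SS$ be the cycle which $q$ cuts on $Z$. Then $m_x(Z)\le\sum n_S\,m_x(S)$. If $W$ has codimension one in $Z$, and $q$ is a general linear combination of generators of the maximal ideal of $\mathcal O_{Z,W}$, then $n_W=e(\mathcal O_{Z,W})=m_W(Z)$.

**1.7:** For $a,t\ge1$ we have $t\le g(t)$ and $t\,g(a)\le g(a+t)$.

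Fix $0<\varepsilon\le1$. We write $A\preceq B$ if $A\le CD^{\kappa\varepsilon}B$, where $\kappa$ depends only on $n$, and $C$ only on $n$ and $\varepsilon$. The constants may grow from the hypothesis of a statement to its conclusion. This is harmless, since statements are chained only to a depth bounded in terms of $n$. At the end we replace $\varepsilon$ by $\varepsilon/\kappa$.

Let $c,K,\delta\ge1$. A pure family of codimension $c$ has *type* $(c,K,\delta)$ if

- its degree is at most $K$, and
- for every variety $Y$ of codimension $c-1$, the members contained in $Y$ have total degree at most $\delta\deg Y$.

We call $\delta$ a bound for the *density*. By Fact 1.1, the second condition holds whenever the members are components of one set defined in degree at most $\delta$.

The type is *admissible* if
$$K\delta^t\preceq D^{g(c+t)}\qquad\text{for }0\le t\le n-c.$$
A family is *tame* if it is a union of $\preceq1$ pure families of admissible types. Subfamilies of tame families are tame, and so are unions of $\preceq1$ tame families. In a tame family the members of codimension $c$ have total degree $\preceq D^{g(c)}$.

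The components of the $V(f_i)$ form a family of type $(1,D,D)$, which is admissible by Fact 1.7. The goal is to show that each of our operations preserves tameness.

## 2. Covering a family by complete intersections

We first show that a fixed proportion of any pure family lies in a complete intersection of nearly the same degree. For a single variety this is known, without the $\varepsilon$; see [CP] and [W1].

**Lemma 2.1:** *Let $\mathcal W$ be a non-empty pure family of codimension $c\ge1$ and degree $N$. There are a subfamily $\mathcal W'$, integers $1\le\delta_1\le\dots\le\delta_c$, and polynomials $P_j$ of degree at most $\delta_j$, such that the members of $\mathcal W'$ are components of $V(P_1,\dots,P_c)$, and*
$$\deg\mathcal W'\ge N/C,\qquad\delta_1\cdots\delta_c\le CN^{1+\varepsilon}.$$
*Here $C$ depends only on $n$ and $\varepsilon$.*

*Proof:* Put $r=\lceil n(n+1)/\varepsilon\rceil$ and $B=\max(4n,\lceil N^{1/r}\rceil)$. Call $1,B,\dots,B^r$ the *scales*.

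For a non-empty $\mathcal U\subseteq\mathcal W$, let $X_e$ be the zero set of $I_e(\mathcal U)$. By Fact 1.5, $X_{B^r}$ is the union of the members of $\mathcal U$. For $W\in\mathcal U$ and $1\le j\le c$, let $\delta_j(W)$ be the least scale $e$ such that all the components of $X_e$ containing $W$ have codimension at least $j$. There is a subfamily $\mathcal U'$, of degree at least $(r+1)^{-c}\deg\mathcal U$, on which each $\delta_j(W)$ has a constant value $\delta_j$.

Start with $\mathcal U=\mathcal W$. If $h_{\mathcal U'}(e)<h_{\mathcal U}(e)/B$ for some scale $e$, replace $\mathcal U$ by $\mathcal U'$ and repeat. The product of the $h_{\mathcal U}(e)$ over all scales is a positive integer. It starts at no more than $B^{n(r+1)^2}$, and each repetition divides it by more than $B$. So the process stops after at most $n(r+1)^2$ repetitions. Then $\deg\mathcal U'\ge N/C$, and
$$h_{\mathcal U}(e)\le B\,h_{\mathcal U'}(e)\quad\text{for all scales }e.\tag{1}$$

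Take $\mathcal W'=\mathcal U'$, and choose general $P_j\in I_{\delta_j}(\mathcal U)$ in turn. By induction on $j$, every component of $V(P_1,\dots,P_j)$ which contains a member of $\mathcal W'$ has codimension $j$. Indeed, the corresponding components for $j-1$ do not lie in $X_{\delta_j}$, so $P_j$ vanishes on none of them. In particular the members of $\mathcal W'$ are components of $V(P_1,\dots,P_c)$.

It remains to bound the product. Put $h=h_{\mathcal U}$, $\delta_0=1$, and $u_j=h(\delta_j)/\delta_j^{\,n-j}$. We claim that
$$\delta_{j+1}u_j\le n!\,4^nB^{n+1}u_{j+1}\qquad(0\le j<c).\tag{2}$$
If $\delta_{j+1}\le B\delta_j$, this follows from $h(\delta_j)\le h(\delta_{j+1})$.

Otherwise $e=\delta_{j+1}/B$ is a scale with $e\ge B\delta_j$. By the definitions of $\delta_j$ and $\delta_{j+1}$, every member of $\mathcal W'$ lies on a component of $X_e$ of codimension exactly $j$. Let $\mathcal Y$ be the family of these components. They are components of $V(P_1,\dots,P_j)$, and $I_e(\mathcal U)$ vanishes on them. So Fact 1.4 gives
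$$h(\delta_{j+1})\ge h(e)\ge h_{\mathcal Y}(e)\ge\deg\mathcal Y\cdot(e/2)^{n-j}/n!.$$
On the other hand, by (1) and Fact 1.3,
$$h(\delta_j)\le B\,h_{\mathcal W'}(\delta_j)\le B\,h_{\mathcal Y}(\delta_j)\le B\deg\mathcal Y\cdot(2\delta_j)^{n-j}.$$
Together these prove (2).

Now $u_0\ge1$, and $u_c\le2^nN$ by Fact 1.3. Multiplying the inequalities (2) gives
$$\delta_1\cdots\delta_c\le(n!\,4^nB^{n+1})^c\,2^nN\le CN^{1+\varepsilon}.\qquad\blacksquare$$

Next we make the equations reduced. Say that a pure family of codimension $c$ is *presented in degree $\delta$* if there are polynomials $Q_1,\dots,Q_c,J$ of degree at most $\delta$ such that

- the $Q_i$ vanish on all the members, and
- $J$ is a linear combination of the $c\times c$ minors of their Jacobian matrix, and vanishes on no member.

Near a point of a member $Z$ where $J\ne0$, the variety $Z$ is then smooth and the $Q_i$ generate its ideal.

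**Lemma 2.2:** *Let the members of a pure family $\mathcal W$ be components of a set defined in degree at most $\delta$. Then a subfamily of at least half the degree is presented in degree $3n^3\delta$.*

*Proof:* We may take $\delta$ to be an integer. Let $c$ be the codimension, and put $e=3n^2\delta$. The members of $\mathcal W$ are minimal primes over the ideal generated by $I_e(\mathcal W)$. Let $\mathfrak q$ be the intersection of the corresponding primary components. Then $h_{\mathfrak q}(e)=h_{\mathcal W}(e)$, so Facts 1.3 and 1.4 give
$$\deg\mathfrak q\le\Bigl(\frac e{e-c\delta}\Bigr)^{n}\deg\mathcal W\le\frac32\deg\mathcal W.$$
Hence the members at which $\mathfrak q$ has length one carry at least half the degree. At each of them, $c$ general elements of $I_e(\mathcal W)$ generate the maximal ideal of the local ring. Varieties over $k$ are generically smooth, so the Jacobian matrix of these elements has rank $c$ there. Let $J$ be a general combination of its minors. ∎

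**Proposition 2.3:** *A tame family is a union of $\preceq1$ families, each of which has an admissible type $(c,K,\delta)$ and is presented in degree $\delta$.*

*Proof:* Let $\mathcal W$ be a non-empty family of admissible type $(c,K,\delta)$ and of degree $N$. Note that $N^\varepsilon\preceq1$. Apply Lemma 2.1. By Fact 1.2, the members of $\mathcal W'$ lie on components of $V(P_1,\dots,P_{c-1})$ of codimension $c-1$. Fact 1.1 and the density bound then give
$$\delta_1\cdots\delta_c\preceq\deg\mathcal W'\le\delta\cdot\delta_1\cdots\delta_{c-1}.$$
Thus $\delta_c\preceq\delta$. By Lemma 2.2, a subfamily of degree at least $N/2C$ is presented in degree $\preceq\delta$. Remove it and repeat. The number of steps is $O(\log2N)\preceq1$. Finally, enlarging $\delta$ by a factor $\preceq1$ preserves admissibility. ∎

## 3. Primes obtained by cutting and by intersecting

Cutting a family of type $(a,K,\delta)$ by a polynomial of degree $\delta$ gives a family of degree at most $K\delta$. Its density can be much larger than $\delta$, and this is the source of the doubly exponential growth. The next lemma says that a part of larger density $\delta'$ has degree at most about $K^2/\delta'$.

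**Lemma 3.1:** *Let $\mathcal Z$ have admissible type $(a,K,\delta)$, with $a<n$. Let $J$ have degree at most $\delta$ and vanish on no member of $\mathcal Z$. Let $\mathcal W$ be the family of all components of the sets $Z\cap V(J)$, $Z\in\mathcal Z$. Then $\mathcal W$ is a union of $\preceq1$ subfamilies $\mathcal W'$, each with numbers $\eta,\delta'\ge1$ such that:*

1. *some polynomial $H$ of degree at most $\eta$ vanishes on all members of $\mathcal W'$, and on no member of $\mathcal Z$ which contains one of them, so that $\deg\mathcal W'\le K\eta$;*
2. *the members of $\mathcal W'$ are components of a set defined in degree at most $\delta'$;*
3. *either $\eta,\delta'\preceq\delta$, or $\eta\delta'\preceq K$.*

*In particular, $\mathcal W$ is tame.*

*Proof:* As in Proposition 2.3, it suffices to find such a $\mathcal W'$ carrying a fixed proportion of the degree of any given non-empty subfamily of $\mathcal W$. Apply Lemma 2.1 to that subfamily. We get a family $\mathcal W_1$, polynomials $P_1,\dots,P_{a+1}$ and numbers $\delta_1\le\dots\le\delta_{a+1}$. Put $\delta'=\delta_{a+1}$, so that 2 holds.

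If $Z\in\mathcal Z$ contains a member of $\mathcal W_1$, not all the $P_l$ vanish on $Z$. Let $i(Z)$ be the first index for which one does not. For $W\in\mathcal W_1$, let $i(W)$ be the largest $i(Z)$ with $Z\supset W$. Choose $\mathcal W'\subseteq\mathcal W_1$, of degree at least $\deg\mathcal W_1/(a+1)$, on which $i(W)$ has a constant value $i$. Then
$$\delta_1\cdots\delta_{a+1}\preceq\deg\mathcal W'.\tag{3}$$

First suppose that $i\le a-1$. Let $H$ be a general linear combination of $P_1,\dots,P_i$, and put $\eta=\delta_i$. Then 1 holds, and (3) gives $\prod_{l\ne i}\delta_l\preceq K$. This product contains both $\delta_a$ and $\delta_{a+1}$. Therefore
$$\eta\delta'\le\delta_a\delta_{a+1}\preceq K.$$

Now suppose that $i\ge a$. Take $H=J$ and $\eta=\delta$, so that 1 holds. Let $\mathcal Z'$ consist of those $Z$ with $i(Z)=i$ which contain a member of $\mathcal W'$. Every member of $\mathcal W'$ lies on one of them.

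- If $i=a$, the members of $\mathcal Z'$ lie on components of $V(P_1,\dots,P_{a-1})$, which have codimension $a-1$ by Fact 1.2. The density bound gives $\deg\mathcal Z'\le\delta\cdot\delta_1\cdots\delta_{a-1}$. Cut $\mathcal Z'$ by $P_a$.
- If $i=a+1$, the members of $\mathcal Z'$ are components of $V(P_1,\dots,P_a)$, so $\deg\mathcal Z'\le\delta_1\cdots\delta_a$. Cut $\mathcal Z'$ by $J$.

In both cases $\deg\mathcal W'\le\delta\cdot\delta_1\cdots\delta_a$, and (3) gives $\delta'\preceq\delta$. This proves 3.

It remains to check that the type $(a+1,\deg\mathcal W',\delta')$ is admissible. We have $\deg\mathcal W'\le K\delta\preceq D^{g(a+1)}$. For $1\le t\le n-a-1$, the number $\deg\mathcal W'\cdot\delta'^{\,t}$ is $\preceq K\delta^{t+1}$ under the first alternative of 3, and $\preceq K^{t+1}$ under the second. The former is $\preceq D^{g(a+1+t)}$ by hypothesis. So is the latter, since $(t+1)g(a)\le g(a+1+t)$. ∎

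**Proposition 3.2:** *If $\mathcal Z$ and $\mathcal Z'$ are tame, so is the family of all components of the sets $Z\cap Z'$, with $Z\in\mathcal Z$ and $Z'\in\mathcal Z'$.*

*Proof:* We may assume that the families are pure, of codimensions $a$ and $b$, and use descending induction on $a+b$. By Proposition 2.3 we may also assume that they have admissible types $(a,K,\delta)$ and $(b,K',\delta')$, with presentations $(Q,J)$ and $(Q',J')$ in degrees $\delta$ and $\delta'$. By symmetry let $\delta\ge\delta'$.

Let $W$ be a component of $Z\cap Z'$. Suppose that $J$ vanishes on $W$. Then $a<n$, and $W$ is a component of $Z_1\cap Z'$ for some component $Z_1$ of $Z\cap V(J)$. All such $W$ form a tame family, by Lemma 3.1 and induction. The same holds for those $W$ on which $J'$ vanishes.

For the remaining $W$, the sets $V(Q)$ and $V(Q')$ agree with $Z$ and $Z'$ near a general point of $W$. So $W$ is a component of $Z\cap V(Q')$, and also of $V(Q,Q')$. By Fact 1.1, those of codimension $c$ form a family of type $(c,K\delta^{c-a},\delta)$. This type is admissible. ∎

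## 4. At most $D^{g(c)+\varepsilon}$ primes of height $c$

By Fact 1.5, the multiplicity loci of a family of degree $K$ are defined in degree $K$. That estimate is too weak in codimensions one and two inside the members. We treat these two codimensions by Lemma 3.1, and after that the weak estimate suffices.

**Proposition 4.1:** *If $\mathcal Z$ is tame, so is the family of all components of the sets $Z_{\ge m}$, with $Z\in\mathcal Z$ and $m\ge1$.*

*Proof:* We may assume that $\mathcal Z$ has admissible type $(a,K,\delta)$, with $a<n$, and a presentation $(Q,J)$ in degree $\delta$. The value $m=1$ gives back $\mathcal Z$. Let $\mathcal E$ be the family of components for $m\ge2$, and $\mathcal E_c$ its part of codimension $c$. Let $\mathcal W$ be as in Lemma 3.1. Since $Z_{\ge2}\subseteq Z\cap V(J)$, the family $\mathcal E_{a+1}$ is contained in $\mathcal W$ and is tame. It remains to treat $c\ge a+2$.

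*Step 1. For every variety $Y$ there is a polynomial $F_Y$ of degree at most $K$ which does not vanish on $Y$, but vanishes on all members of $\mathcal E$ properly contained in $Y$.*

For each $Z\in\mathcal Z$, Fact 1.5 gives a polynomial of degree at most $\deg Z$ which vanishes on $Z_{\ge m_Y(Z)+1}$ but not on $Y$. Let $F_Y$ be their product. If $E\subsetneq Y$ is a component of $Z_{\ge m}$, then $Y\not\subseteq Z_{\ge m}$. So $m>m_Y(Z)$, and $F_Y$ vanishes on $E$.

In particular, each $\mathcal E_c$ has density at most $K$.

*Step 2. There is a pure family $\mathcal T$ of codimension $a+2$ and of degree $\preceq M:=\max(K\delta^2,K^2)$, such that every member of $\mathcal E$ of codimension at least $a+2$ lies in a member of $\mathcal T$.*

Split $\mathcal W$ by Lemma 3.1, and split the parts further by repeated use of Lemma 2.2. Each of the resulting $\preceq1$ parts $\mathcal W'$ has data $H,\eta,\delta'$ as in Lemma 3.1, and a presentation $(Q',J')$ in degree $\preceq\delta'$. Under either alternative of that lemma, $K\eta\delta'\preceq M$.

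Let $\mathcal Z'$ consist of the members of $\mathcal Z$ which contain a member of $\mathcal W'$. Let $q$ be a general linear combination of the $Q'_l$. Then:

- $q$ vanishes on no $Z\in\mathcal Z'$;
- if $W\in\mathcal W'$ lies in $Z\in\mathcal Z'$, its coefficient in the cycle cut on $Z$ by $q$ is $m_W(Z)$, by Fact 1.6;
- if $q$ vanishes on a component of $Z\cap V(H)$, with $Z\in\mathcal Z'$, then that component lies in $V(Q')$.

For each part $\mathcal W'$, put the following into $\mathcal T$:

- the components of $W\cap V(J')$, for $W\in\mathcal W'$;
- the components of $S\cap V(H)$, where $S$ runs over those components of the sets $Z\cap V(q)$, $Z\in\mathcal Z'$, on which $H$ does not vanish.

By Fact 1.1, each of these two collections has degree $\preceq K\eta\delta'\preceq M$.

Now let $E$ be a component of $Z_{\ge m}$, $m\ge2$, of codimension at least $a+2$. It lies in a component $W$ of $Z\cap V(J)$, and $m>m_W(Z)$. Say $W\in\mathcal W'$. If $J'$ vanishes on $E$, then $E$ lies in a member of the first collection.

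Otherwise let $x$ be a general point of $E$. Then $W$ is smooth at $x$, and agrees with $V(Q')$ near $x$. If $W$ were the only component of $Z\cap V(q)$ through $x$, Fact 1.6 would give $m_x(Z)\le m_W(Z)$. So another component $S$ passes through $x$, and it contains $E$ because $x$ is general. As $S\ne W$, it does not lie in $V(Q')$. By the third property of $q$, the polynomial $H$ does not vanish on $S$. But $H$ vanishes on $W$, and so on $E$. Hence $E$ lies in a member of the second collection.

*Step 3. Conclusion.*

Put $\mathcal T_{a+2}=\mathcal T$, and let $\mathcal T_{c+1}$ consist of the components of the sets $T\cap V(F_T)$, $T\in\mathcal T_c$. By Step 1 and induction, every member of $\mathcal E$ of codimension at least $c$ lies in a member of $\mathcal T_c$. So $\mathcal E_c\subseteq\mathcal T_c$, and
$$\deg\mathcal E_c\preceq MK^{c-a-2}.$$
Since the density is at most $K$, it suffices to show that $MK^{u-2}\preceq D^{g(a+u)}$ for $2\le u\le n-a$. Now $MK^{u-2}=\max(K^{u-1}\delta^2,K^u)$. By Fact 1.7,
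$$K^u\preceq D^{u\,g(a)}\le D^{g(a+u)}.$$
For $u=2$ we have $K\delta^2\preceq D^{g(a+2)}$ by hypothesis. For $u\ge3$,
$$K^{u-1}\delta^2\le(K\delta)^{u-1}\preceq D^{(u-1)g(a+1)}\le D^{g(a+u)}.\qquad\blacksquare$$

Call a family *saturated* if, whenever $Z$ and $Z'$ are members, so are the components of $Z\cap Z'$ and of all the $Z_{\ge m}$, $m\ge1$. To saturate a family, adjoin all these components and repeat. A variety which is new in one round is properly contained in a variety which was new in the round before. So at most $n$ rounds are needed. By Propositions 3.2 and 4.1, **the saturation of a tame family is tame.**

A saturated family defines a stratification. Adjoin $\mathbb A^n$ as a member, and let $Z^\circ$ be $Z$ with all smaller members removed. Every point lies in a unique smallest member, because components of intersections are members. So the $Z^\circ$ partition $\mathbb A^n$, and the closure $Z$ of $Z^\circ$ is the union of the $W^\circ$ with $W\subseteq Z$. Each $Z_{\ge m}$ is a union of members. Hence $Z^\circ$ is smooth, and $m_x(Z)$ is constant along every stratum.

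The set $\mathcal L$ is the saturation of the tame family of components of the $V(f_i)$. We have proved:

**Theorem 4.2:** *Over any algebraically closed field, the primes of height $c$ in $\mathcal L$ have total degree at most $C(n,\varepsilon)D^{g(c)+\varepsilon}$. They are the closures of the strata of codimension $c$ in a stratification compatible with all the $V(f_i)$.* ∎

## 5. At most $D^{g(c)+\varepsilon}$ Whitney strata of codimension $c$

In this section $k=\mathbb C$. A *Whitney stratification* is a stratification in which each pair of incident strata satisfies Whitney's conditions (a) and (b). We use these conditions only through Teissier's criterion.

Let $Z$ be a variety of dimension $p$, let $1\le j<p$, and let $\lambda:\mathbb C^n\to\mathbb C^{p-j+1}$ be linear. The *polar variety* $\Pi_j(Z,\lambda)$ is the closure of the critical locus of $\lambda$ on the smooth part $Z_{\rm reg}$. For general $\lambda$ it is reduced, and is empty or of pure codimension $j$ in $Z$. For a fixed point $y$, its multiplicity at $y$ takes one value $M_j(Z,y)$ on a dense Zariski open set of $\lambda$ [T, Chapter IV]. Put $M_0(Z,y)=m_y(Z)$.

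**Teissier's criterion** [T, Chapter V, Théorème 1.2]: *Let $Y$ be a smooth locally closed subvariety of $Z$. If $M_0(Z,y),\dots,M_{p-1}(Z,y)$ are constant for $y\in Y$, then $(Z_{\rm reg},Y)$ satisfies Whitney's conditions.*

**Lemma 5.1:** *Let $\mathcal Z$ be tame and pure of codimension $a$, and let $1\le j<n-a$. For general $\lambda$, the components of the $\Pi_j(Z,\lambda)$, $Z\in\mathcal Z$, form a tame family.*

*Proof:* We may assume that $\mathcal Z$ has admissible type $(a,K,\delta)$ and a presentation $(Q,J)$ in degree $\delta$. The $\lambda$ for which a given point of $Z_{\rm reg}$ is critical form a set of codimension $j$. So for general $\lambda$, the critical points lying in $Z_{\rm reg}\cap V(J)$ form a set of dimension less than $\dim Z-j$. Thus $J$ vanishes on no component of $\Pi_j(Z,\lambda)$.

Append the rows of $\lambda$ to the Jacobian matrix of $Q$, and let $G$ be the set of maximal minors of the resulting matrix. They have degree at most $a\delta$, and they define the critical locus on $Z\setminus V(J)$. So each component of $\Pi_j(Z,\lambda)$ is a component of $Z\cap V(G)$, and also of $V(Q,G)$. By Fact 1.1 the family has type $(a+j,K(a\delta)^j,a\delta)$, which is admissible. ∎

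Now start with $\mathcal L$, and for $a=1,\dots,n-1$ in turn do the following. Choose a finitely generated field $k_0\subset\mathbb C$ over which all current members of codimension $a$ are defined. For each $j$ choose $2n+1$ maps $\lambda$ which are general in the sense of Lemma 5.1, and whose entries taken together are algebraically independent over $k_0$. Adjoin the components of the resulting polar varieties of the members of codimension $a$, and saturate.

Step $a$ adds only varieties of codimension greater than $a$. So every member of the final family has had its polar varieties adjoined. The final family is saturated, and it is tame by Lemma 5.1 and Section 4.

We check that its stratification is a Whitney stratification. Let $W\subsetneq Z$ be members, let $y,y'\in W^\circ$, and let $k_0$ be the field used for $Z$. We already know that $M_0(Z,y)=M_0(Z,y')$. Fix $j\ge1$.

The field $k_1=k_0(y,y')$ has transcendence degree at most $2n$ over $k_0$. So at least one of the $2n+1$ chosen maps, say $\lambda$, has entries which are algebraically independent over $k_1$. The maps with this property are Zariski dense, and any two are conjugate under an automorphism of $\mathbb C$ fixing $k_1$. Such an automorphism fixes $Z$, $y$ and $y'$, and preserves multiplicities. Hence $\Pi_j(Z,\lambda)$ has multiplicity $M_j(Z,y)$ at $y$, and $M_j(Z,y')$ at $y'$.

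The components of $\Pi_j(Z,\lambda)$ are members of a saturated family, so their multiplicities are constant along $W^\circ$. Thus $M_j(Z,y)=M_j(Z,y')$. By Teissier's criterion, $(Z^\circ,W^\circ)$ satisfies Whitney's conditions. For the open stratum of $\mathbb C^n$ they hold trivially. This gives:

**Theorem 5.2:** *There is a Whitney stratification of $\mathbb C^n$, compatible with all the $V(f_i)$, in which the closures of the strata of codimension $c$ have total degree at most $C(n,\varepsilon)D^{g(c)+\varepsilon}$, for all $c=1,\dots,n$.* ∎

## 6. $D^{g(c)}$ primes which cannot be avoided

Again $k$ is any algebraically closed field. Say that a set is *generated* by some polynomials if it is obtained from their zero sets by finite unions, complements and Zariski closures. A stratification compatible with the zero sets is compatible with every set they generate.

**Lemma 6.1:** *Let $t_1,\dots,t_r$ be positive integers with sum $m$ and product $G$, where $r\ge0$. For each $N\ge1$ there is a set $A\subset k$ of $N^G$ elements with the following property. If $u,v$ are polynomials of degree at most $\nu$ in further variables $z$, then*
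$$\{(x,z)\mid x=0\in\mathbb A^m,\ v(z)\ne0,\ u(z)/v(z)\in A\}$$
*is generated by polynomials whose degrees add up to at most $C(m,\nu)N$.*

*Proof:* For $r=0$, take any $A$ with $N$ elements, and use $v$ and the $u-\alpha v$, $\alpha\in A$.

Suppose that $A$ works for $t_1,\dots,t_r$, and append one more integer $t$. For general $\theta_1,\dots,\theta_{t-1}\in k$, the set
$$A'=A+\theta_1A+\dots+\theta_{t-1}A$$
has $|A|^t$ elements. Introduce $t$ new variables $y_0,\dots,y_{t-1}$, and apply the property of $A$ to the $t$ fractions
$$\frac{y_1}{y_0},\ \dots,\ \frac{y_{t-1}}{y_0},\qquad\frac{uy_0-v\sum\theta_iy_i}{vy_0}.$$
Use the same variables $x$ each time, and intersect the $t$ resulting sets. The intersection is the union, over $(\alpha_0,\dots,\alpha_{t-1})\in A^t$, of the products
$$\{x=0\}\times\{y_0\ne0,\ y_i=\alpha_iy_0\text{ for }i\ge1\}\times\Bigl\{v\ne0,\ u/v=\alpha_0+\sum\theta_i\alpha_i\Bigr\}.$$
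Take the closure, and intersect it with $\{y_0=0,\ v\ne0\}$. The result is
$$\{x=0,\ y=0,\ v\ne0,\ u/v\in A'\}.$$
We used $y_0$, $v$, and $t$ collections of total degree at most $C(m,\nu+1)N$. ∎

Write $c=t_1+\dots+t_r+t$ with $t_1\cdots t_r\,t=g(c)$. Apply the lemma to the fractions $z_1/1,\dots,z_t/1$ and intersect. Then the closed set
$$\{0\}\times A^t\times\mathbb A^{n-c}\subset\mathbb A^n$$
is generated by polynomials of total degree at most $C(n)N$. It has $N^{g(c)}$ components, all of codimension $c$. Do this for each $c$, and let $f$ be the product of all the non-constant polynomials used.

If a closed set is a union of strata, each of its components is the closure of a stratum. So a stratification compatible with $V(f)$ is compatible with the zero set of each factor of $f$. It therefore has each of the $N^{g(c)}$ components above as the closure of a stratum. This applies in particular to the stratification defined by $\mathcal L$. Hence:

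**Theorem 6.2:** *There is $C=C(n)$ such that for every $D\ge C$ some polynomial $f$ of degree at most $D$ has the following properties for all $c=1,\dots,n$. The set $\mathcal L$ of $f$ contains at least $\lfloor D/C\rfloor^{g(c)}$ primes of height $c$. Every stratification compatible with $V(f)$ has at least $\lfloor D/C\rfloor^{g(c)}$ strata of codimension $c$.* ∎

This completes the proof of the Main Theorem. The argument for Theorem 6.2 does not use smoothness of the strata, so sums of primes alone already reach the exponent $g(c)$. Singular loci, multiplicities and Whitney's conditions add nothing to it.

**Remark 6.3:** Lengths of embedded components do not obey the same bound. Consider the following variant of an ideal of Caviglia [Ca]:
$$I=(x^d,\ y^d,\ xz^d-yw^d)\subset k[x,y,z,w].$$
Grade the quotient by degree in $x$ and $y$. For $1\le j<d$, its part of degree $2d-1-j$ is the cokernel over $k[z,w]$ of the $j\times(j+1)$ bidiagonal matrix with entries $z^d$ and $-w^d$. That cokernel has length $\binom{j+1}2d^2$. So the submodule supported at the origin has length at least $\binom{d+1}3d^2$. This has order $d^5$, whereas $g(4)=4$.

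Three questions are left open.

1. Can $\varepsilon$ be removed from Theorems 4.2 and 5.2? It comes from Lemma 2.1 and from the number of parts into which families are split.
2. For ideals generated in degree $d$, what is the exact exponent of $d$ for the number of associated primes of height $c$? Comparing it with $g(c)$ would measure the part played by nilpotents in the question of Bayer, Huneke and Stillman.
3. Over the real numbers, is $g(n)$ also the exponent for the number of connected Whitney strata?
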